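\documentclass{amsart}

\usepackage{amssymb,amsmath,url}
\usepackage[letterpaper, left=3cm, right=3cm, height=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\fu}{\mathbb{F}_1}
\newcommand{\ra}{\rightarrow}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\Mon}{\mathbf{Mon}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of the Deitmar -- To\"en-Vaqui\'e equivalence over $\fu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
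A scheme over $\fu$ can be defined as a space with a sheaf of monoids, following Deitmar, or as a locally representable Zariski sheaf, following To\"en and Vaqui\'e. Vezzani proved that the two categories are equivalent. We give a short and elementary proof of his theorem, including the comparison of open immersions and coverings. The commutative algebra is reduced to one observation: for any map of monoids $M\ra N$, the localization of $M$ at the elements inverted in $N$ is a fiber of a natural map $(M\times M)\otimes_MN\ra N$. The passage from affine to general schemes is then a computation with unions of sets.
\end{abstract}

\maketitle

\section*{Introduction}

Two of the basic approaches to geometry over the ``field with one element'' replace rings by commutative monoids. Deitmar \cite{deitmar}, after Kato \cite{kato}, glues prime spectra along open subsets. To\"en and Vaqui\'e \cite{toenvaquie} glue representable functors along flat epimorphisms of finite presentation. Marty \cite{marty} compared the underlying topological spaces, and Vezzani proved that the two categories of schemes are equivalent (\cite{vezzani}, Theorem 36), as Demazure and Gabriel \cite{demazuregabriel} had done over $\mathbb{Z}$.

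The core of Vezzani's proof is that a flat epimorphism of finite presentation is a localization at one element (\cite{vezzani}, Theorem 30). He reduces to local maps, and shows in turn that they are surjective on units, injective, and surjective, using a different auxiliary construction each time. He then globalizes by means of a geometric realization functor, relying on topos theory and on structural results from \cite{toenvaquie}.

Two other works, in neighboring settings, are the closest to ours. Lorscheid showed that flat morphisms of blueprints are localizations (\cite{lorscheid}, Proposition 6.1). Thus the insight that the epimorphism hypothesis is superfluous is his, and the idea of exploiting binary products comes from \cite{vezzani} and \cite{lorscheid}. Connes and Consani, who work with monoids with zero and define open subfunctors directly by ideals, observed that every functor is a sheaf (\cite{connesconsani}, 3.2). They represent their functorial schemes by spaces through the realization method of \cite{demazuregabriel}. More recent comparison theorems, for semirings and in an axiomatic setting, use diagrams of affine schemes and their refinements \cite{toolkit}, \cite{semiring}; see also \cite{hamada} for bands.

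In this paper we prove Vezzani's theorem in its full generality (Theorem \ref{thm:main} and Proposition \ref{prop:sites}), with two simplifications. The first is Lemma \ref{lem:fiber}, which we have not found in the literature. It says that the relations defining the tensor product $(M\times M)\otimes_MN$, read on a suitable subset, \emph{are} the relations defining fractions. It has no hypotheses, and for a flat map it gives injectivity and surjectivity at once. We need no reduction to local maps, no study of epimorphisms, and no equalizer or kernel pair. The second is that the functor of points turns unions of open subsets into unions of sets (Lemma \ref{lem:union}), a form of the locality noticed in \cite{deitmar}, \cite{connesconsani} and \cite{vezzani}. This lets us run the classical representability argument by gluing (\cite{stacks}, Tag 01JJ) on sets, with no sheafification, realization functor, refinement of coverings or fibered product of schemes. Besides the definitions and the construction of $\Spec M$, we use only Yoneda's lemma, the exactness of direct limits of sets, and the gluing of spaces with sheaves.

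\section*{Notation}

Sets, spaces and indexing families belong to a fixed universe. Monoids are commutative, written multiplicatively, and form the category $\Mon$. We write $M^\times$ for the group of units of $M$. An \emph{$M$-module} is a set, possibly empty, with an action of $M$. Limits and colimits of modules are computed on the underlying sets. An \emph{$M$-algebra} is a monoid with a map from $M$, and $\Hom_M$ denotes maps of $M$-algebras.

For a submonoid $S\subset M$, the \emph{localization} $S^{-1}M$ is the universal $M$-algebra in which the elements of $S$ are invertible. Its elements are the fractions $a/b$ with $(a,b)\in M\times S$, where $a/b=a'/b'$ if and only if $tb'a=tba'$ for some $t\in S$. We write $M_a$ when $S$ is generated by $a$.

\section{Deitmar's schemes over $\fu$}

\begin{df}
A \emph{monoidal space} is a topological space with a sheaf of monoids. Morphisms are defined as for ringed spaces, and the maps on stalks are required to send non-units to non-units. An \emph{open immersion} is an isomorphism onto an open subspace, and a \emph{Zariski covering} is a jointly surjective family of open immersions.

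A \emph{prime ideal} of a monoid $M$ is a submodule $\mfp\subset M$ whose complement is a submonoid. The monoidal space $\Spec M$ is the set of prime ideals, with the basis of open sets $D(a)=\{\mfp\colon a\notin\mfp\}$ and the sheaf given by $\mco(D(a))=M_a$. A monoidal space is \emph{affine} if it is isomorphic to some $\Spec M$. It is a \emph{geometrical $\fu$-scheme} if it is covered by affine open subsets.
\end{df}

By construction (see \cite{deitmar}, Section 2), the stalk of $\Spec M$ at $\mfp$ is $M_\mfp=(M\setminus\mfp)^{-1}M$, and the map $M\ra M_a$ identifies $\Spec M_a$ with $D(a)$. Hence the affine open subsets of a geometrical $\fu$-scheme form a basis, and every open subset is again a geometrical $\fu$-scheme.

A morphism $f\colon\Spec N\ra\Spec M$ is determined by the map $\varphi\colon M\ra N$ on global sections. Indeed, the map of $M$-algebras $M_{f(\mfq)}\ra N_\mfq$ preserves units and non-units, which forces $f(\mfq)=\varphi^{-1}(\mfq)$, and it is unique because its source is a localization of $M$. Every $\varphi$ arises in this way, from $\Spec\varphi$. We therefore identify the category $\Aff$ of affine monoidal spaces with $\Mon^{\mathrm{op}}$.

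Morphisms of monoidal spaces glue along open coverings. The spaces themselves glue as follows.

\begin{lem}[Gluing]\label{lem:glue}
Let $X_i$ be monoidal spaces, $X_{ij}\subset X_i$ open subsets with $X_{ii}=X_i$, and $\gamma_{ij}\colon X_{ij}\ra X_{ji}$ isomorphisms. Suppose that $\gamma_{ij}^{-1}(X_{ji}\cap X_{jk})=X_{ij}\cap X_{ik}$, and that $\gamma_{jk}\gamma_{ij}=\gamma_{ik}$ on this open subset. Then the $X_i$ can be identified with open subsets covering a monoidal space $X$, in such a way that $X_{ij}=X_i\cap X_j$ and each $\gamma_{ij}$ is the identity.
\end{lem}

This is the standard construction of \cite{stacks}, Tag 01JB. One glues the topological spaces and then the sheaves, and the addition of rings plays no role.

For a geometrical $\fu$-scheme $X$, let $h_X$ be the presheaf $T\mapsto\Hom(T,X)$ on $\Aff$. If $U\subset X$ is open, then $h_U$ is the subpresheaf of $h_X$ formed by the morphisms with image in $U$. It determines $U$, which is the union of these images. Clearly $h_{U\cap V}=h_U\cap h_V$, and $h_g^{-1}(h_U)=h_{g^{-1}(U)}$ for any $g\colon Y\ra X$. The next property fails for ordinary schemes.

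\begin{lem}\label{lem:union}
Every open covering of an affine $T$ has $T$ among its members. Consequently, if $U=\bigcup U_i$ is a union of open subsets of a geometrical $\fu$-scheme, then $h_U(T)=\bigcup h_{U_i}(T)$.
\end{lem}

\begin{proof}
The set $\mfm=M\setminus M^\times$ is a point of $\Spec M$. If $\mfm\in D(a)$, then $a$ is a unit and $D(a)=\Spec M$. So the only open neighborhood of $\mfm$ is the whole space. For the second claim, given $g\colon T\ra U$, apply the first to the covering $\{g^{-1}(U_i)\}$.
\end{proof}

\section{To\"en-Vaqui\'e's schemes over $\fu$}

We recall the definitions of \cite{toenvaquie} for the category of sets with the cartesian product, in the form used in \cite{vezzani}. If $\varphi\colon M\ra N$ is a map of monoids and $P$ is an $M$-module, the $N$-module $P\otimes_MN$ is the quotient of $P\times N$ by the equivalence relation generated by $(mp,n)\sim(p,\varphi(m)n)$.

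\begin{df}\label{df:affine}
A map $M\ra N$ is \emph{flat} if the functor $-\otimes_MN$ preserves finite limits. It is \emph{of finite presentation} if $\Hom_M(N,-)$ preserves direct limits of $M$-algebras. A morphism $\Spec N\ra\Spec M$ is a \emph{Zariski open} if $M\ra N$ is a flat epimorphism of finite presentation. A family of Zariski opens $\{\Spec N_i\ra\Spec M\}$ is a \emph{covering} if, for some finite subfamily, the functors $-\otimes_MN_i$ jointly reflect isomorphisms. A \emph{Zariski sheaf} is a sheaf on $\Aff$ for these coverings.
\end{df}

\begin{df}\label{df:global}
For an affine $T$, a subsheaf of $h_T$ is \emph{open} if it is the sheaf image of $\coprod h_{T_i}\ra h_T$ for some family of Zariski opens $T_i\ra T$. A map of Zariski sheaves $\mcg\ra\mcf$ is an \emph{open immersion} if, for every affine $T$ and every map $h_T\ra\mcf$, the projection $\mcg\times_\mcf h_T\ra h_T$ is an isomorphism onto an open subsheaf. A family of open immersions $\{\mcf_i\ra\mcf\}$ is a \emph{Zariski covering} if $\coprod\mcf_i\ra\mcf$ is an epimorphism of sheaves. An \emph{$\fu$-scheme} is a Zariski sheaf with a Zariski covering by sheaves $h_{X_i}$, where the $X_i$ are affine. Morphisms of $\fu$-schemes are maps of sheaves.
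\end{df}

Note that flatness includes the preservation of binary products. This is automatic for rings, but very restrictive for monoids.

\section{The equivalence}

Let $\varphi\colon M\ra N$ be any map of monoids, and put $S=\varphi^{-1}(N^\times)$. Since $M\otimes_MN=N$, the comparison map for the product $M\times M$ is
\[
\theta\colon(M\times M)\otimes_MN\ra N\times N,\qquad(a,b)\otimes n\mapsto(\varphi(a)n,\varphi(b)n).
\]

\begin{lem}\label{lem:fiber}
The restriction $\theta^{-1}(N\times\{1\})\ra N\times\{1\}$ of $\theta$ is isomorphic to the canonical map $S^{-1}M\ra N$. In particular, if $\varphi$ is flat, then $S^{-1}M\ra N$ is an isomorphism.
\end{lem}

\begin{proof}
The source of $\theta$ is the set of triples $(a,b,n)$ modulo the moves
\[
(ma,mb,n)\leftrightarrow(a,b,\varphi(m)n).
\]
The triples $(a,b,n)$ with $\varphi(b)n=1$ are stable under the moves, and their classes form $\theta^{-1}(N\times\{1\})$. In such a triple $n=\varphi(b)^{-1}$, so it is just a pair $(a,b)\in M\times S$. On these pairs the moves are exactly
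\[
(ma,mb)\leftrightarrow(a,b),\qquad m\in S.
\]
They generate the equality of fractions: they preserve $a/b$, and if $tb'a=tba'$ with $t\in S$, then $(a,b)\leftrightarrow(tb'a,tb'b)=(tba',tbb')\leftrightarrow(a',b')$. Thus $\theta^{-1}(N\times\{1\})=S^{-1}M$, and $\theta$ sends $a/b$ to $(\varphi(a)\varphi(b)^{-1},1)$. If $\varphi$ is flat, then $\theta$ is bijective, and so is this restriction.
\end{proof}

We also use the familiar description of $M_a$ as the direct limit of the modules $M\xrightarrow{a}M\xrightarrow{a}\cdots$, where $x$ in the $k$-th copy stands for $x/a^k$ (compare \cite{marty}, 1.3). Tensor products commute with colimits, so that, naturally in the $M$-module $P$,
\begin{equation}\label{eq:tel}
P\otimes_MM_a=\varinjlim\bigl(P\xrightarrow{a}P\xrightarrow{a}\cdots\bigr).
\end{equation}

\begin{thm}\label{thm:opens}
For a map of monoids $\varphi\colon M\ra N$, the following conditions are equivalent.
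\begin{enumerate}
\item[(i)] $\varphi$ is a flat epimorphism of finite presentation.
\item[(ii)] $N\cong M_a$ as an $M$-algebra, for some $a\in M$.
\item[(iii)] $\Spec N\ra\Spec M$ is an open immersion of monoidal spaces.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). By Lemma \ref{lem:fiber}, $N=S^{-1}M$. This is the direct limit of the localizations of $M$ at the finite subsets of $S$, and inverting a finite set amounts to inverting its product. By finite presentation, the identity of $N$ factors through maps of $M$-algebras $N\ra M_a\ra N$. The other composite is an endomorphism of the $M$-algebra $M_a$, hence the identity. This gives (ii).

Assume (ii). Then $\varphi$ is flat by \eqref{eq:tel}, because direct limits of sets commute with finite limits. The set $\Hom_M(M_a,C)$ is a singleton if $a$ is invertible in $C$, and is empty otherwise. So $\varphi$ is an epimorphism. It is of finite presentation because $a$ is invertible in $\varinjlim C_i$ if and only if it is invertible in some $C_i$. This gives (i).

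Finally, $\Spec M_a=D(a)$, so (ii) implies (iii). Conversely, an affine open subset of $\Spec M$ is a union of sets $D(a)$, and it equals one of them by Lemma \ref{lem:union}.
\end{proof}

\begin{prop}\label{prop:sheaf}
A family of Zariski opens of $\Spec M$ is a covering if and only if it contains an isomorphism. Hence every presheaf on $\Aff$ is a Zariski sheaf.
\end{prop}

\begin{proof}
The condition is clearly sufficient. By Theorem \ref{thm:opens}, any family of Zariski opens has the form $\{\Spec M_{a_i}\ra\Spec M\}$. Suppose that every $a_i$ lies in $\mfm=M\setminus M^\times$. Then $a_iM\subset\mfm$, so by \eqref{eq:tel} the inclusion $\mfm\ra M$ becomes bijective after tensoring with each $M_{a_i}$. As $1\notin\mfm$, the family is not a covering. This includes the case of the empty family. Therefore every covering generates the maximal sieve, for which the sheaf condition is trivial.
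\end{proof}

Fibered products, coproducts and images of Zariski sheaves are thus computed objectwise, and the epimorphisms are the objectwise surjections. All the unions below are objectwise unions of sets.

\begin{cor}\label{cor:open}
A map $\mcg\ra\mcf$ of presheaves on $\Aff$ is an open immersion if and only if it is injective and, for every $x\colon h_T\ra\mcf$ with $T$ affine, $x^{-1}(\mcg)=h_U$ for some open subset $U\subset T$. A family of open immersions is a Zariski covering if and only if $\mcf$ is the union of their images.
\end{cor}

\begin{proof}
By Theorem \ref{thm:opens} and Lemma \ref{lem:union}, the open subsheaves of $h_T$ are the unions $\bigcup h_{D(a_i)}=h_{\bigcup D(a_i)}$, that is, the $h_U$ with $U\subset T$ open. An open immersion is injective, because its fiber over $x\in\mcf(T)$ is the fiber of $\mcg\times_\mcf h_T\ra h_T$ over $\mathrm{id}_T$. Both claims now restate Definition \ref{df:global}.
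\end{proof}

\begin{thm}[Vezzani]\label{thm:main}
The functor $X\mapsto h_X$ is an equivalence from the category of geometrical $\fu$-schemes to the category of $\fu$-schemes.
\end{thm}

\begin{proof}
\emph{The presheaf $h_X$ is an $\fu$-scheme.} It is a sheaf by Proposition \ref{prop:sheaf}. Let $U\subset X$ be open. By Yoneda's lemma, a map $h_T\ra h_X$ with $T$ affine is $h_g$ for some $g\colon T\ra X$, and $h_g^{-1}(h_U)=h_{g^{-1}(U)}$. So $h_U\ra h_X$ is an open immersion by Corollary \ref{cor:open}. By Lemma \ref{lem:union},
\begin{equation}\label{eq:union}
h_X=\bigcup h_V,\qquad V\subset X\text{ affine open},
\end{equation}
and this is the required Zariski covering.

\emph{The functor is fully faithful.} Let $\alpha\colon h_X\ra h_Y$ be a map. For each affine open $V\subset X$, Yoneda's lemma gives a unique $f_V\colon V\ra Y$ that induces $\alpha|_{h_V}$. By uniqueness, $f_V$ and $f_{V'}$ both restrict to $f_W$ on every affine open $W\subset V\cap V'$. So there is a unique $f\colon X\ra Y$ extending all the $f_V$. By \eqref{eq:union}, it is the unique morphism with $h_f=\alpha$.

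\emph{The functor is essentially surjective.} Let $\mcf$ be an $\fu$-scheme. By Corollary \ref{cor:open}, it is the union of the images $\mcf_i$ of injective maps $\iota_i\colon h_{X_i}\ra\mcf$ with $X_i$ affine, and $\iota_i^{-1}(\mcf_j)=h_{X_{ij}}$ for open subsets $X_{ij}\subset X_i$, with $X_{ii}=X_i$. By full faithfulness, the isomorphism
\[
h_{X_{ij}}\xrightarrow{\ \iota_i\ }\mcf_i\cap\mcf_j\xrightarrow{\ \iota_j^{-1}\ }h_{X_{ji}}
\]
is induced by an isomorphism $\gamma_{ij}\colon X_{ij}\ra X_{ji}$. The open subsets $\gamma_{ij}^{-1}(X_{ji}\cap X_{jk})$ and $X_{ij}\cap X_{ik}$ of $X_i$ coincide, since both have the functor of points $\iota_i^{-1}(\mcf_j\cap\mcf_k)$. On this open subset $\gamma_{jk}\gamma_{ij}=\gamma_{ik}$, since both induce $\iota_k^{-1}\iota_i$. By Lemma \ref{lem:glue}, the $X_i$ glue to a geometrical $\fu$-scheme $X$.

By Lemma \ref{lem:union}, $h_X=\bigcup h_{X_i}$. The maps $\iota_i$ and $\iota_j$ agree on $h_{X_i}\cap h_{X_j}=h_{X_{ij}}$, so together the $\iota_i$ define a surjection $h_X\ra\mcf$. It is also injective. Indeed, if $\iota_i(u)=\iota_j(v)$, then $u$ lies in $\iota_i^{-1}(\mcf_j)=h_{X_{ij}}$. Hence $\iota_j(u)=\iota_i(u)=\iota_j(v)$, and $u=v$. We conclude that $\mcf\cong h_X$.
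\end{proof}

The equivalence also identifies the two Zariski sites, which recovers \cite{vezzani}, Proposition 37.

\begin{prop}\label{prop:sites}
The functor $X\mapsto h_X$ preserves and reflects open immersions and Zariski coverings.
\end{prop}

\begin{proof}
We saw that it preserves open immersions. Let $f\colon Y\ra X$ be such that $h_f$ is an open immersion, with image $\mcg$. For each affine open $V\subset X$, Corollary \ref{cor:open} gives $\mcg\cap h_V=h_{U_V}$ with $U_V\subset V$ open. By \eqref{eq:union} and Lemma \ref{lem:union}, $\mcg=\bigcup h_{U_V}=h_U$, where $U=\bigcup U_V$. By full faithfulness, $f$ is an isomorphism onto $U$. Finally, for open subsets $U_i\subset X$, the union $\bigcup h_{U_i}=h_{\bigcup U_i}$ equals $h_X$ if and only if $\bigcup U_i=X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{toolkit}
S.~Banerjee, O.~Lorscheid, A.~Mart\'inez M\'endez and A.~Vargas, \emph{Toolkit for the algebraic geometer}, arXiv:2603.26500 (2026).

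\bibitem{connesconsani}
A.~Connes and C.~Consani, \emph{Schemes over $\fu$ and zeta functions}, Compos. Math. \textbf{146} (2010), 1383--1415. Numbering as in arXiv:0903.2024.

\bibitem{deitmar}
A.~Deitmar, \emph{Schemes over $\fu$}, in: Number fields and function fields -- two parallel worlds, Progr. Math. \textbf{239}, Birkh\"auser, 2005, 87--100.

\bibitem{demazuregabriel}
M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

\bibitem{hamada}
L.~Hamada, \emph{On the category of modules over bands: relative schemes, hyperring schemes and proto-exactness}, arXiv:2606.01093 (2026).

\bibitem{kato}
K.~Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994), 1073--1099.

\bibitem{lorscheid}
O.~Lorscheid, \emph{Blue schemes, semiring schemes, and relative schemes after To\"en and Vaqui\'e}, J. Algebra \textbf{482} (2017), 264--302. Numbering as in arXiv:1212.3261.

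\bibitem{semiring}
O.~Lorscheid, \emph{Two comparison theorems for semiring schemes}, arXiv:2603.28616 (2026).

\bibitem{marty}
F.~Marty, \emph{Relative Zariski open objects}, J. K-Theory \textbf{10} (2012), 9--39. Numbering as in arXiv:0712.3676.

\bibitem{stacks}
The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem{toenvaquie}
B.~To\"en and M.~Vaqui\'e, \emph{Au-dessous de $\Spec\mathbb{Z}$}, J. K-Theory \textbf{3} (2009), 437--500.

\bibitem{vezzani}
A.~Vezzani, \emph{Deitmar's versus To\"en-Vaqui\'e's schemes over $\fu$}, Math. Z. \textbf{271} (2012), 911--926. Numbering as in arXiv:1005.0287.

\end{thebibliography}

\end{document}
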